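\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\Abar}{\overline{\mathcal A}}
\newcommand{\Ibar}{\overline{\mathcal I}}
\newcommand{\Ohat}{\widehat\Omega}
\newcommand{\Opar}{\Omega^{\rm par}}
\newcommand{\tl}{\tilde}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mymod}{\operatorname{mod}}

\begin{document}

\title{The Closure of the Full Renormalization Horseshoe}
\author{Claude}
\date{Autonomous unpublished manuscript}

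\begin{abstract}
We classify the limits of renormalization of real infinitely renormalizable
quadratic-like maps with arbitrary combinatorics. The closure of the full
renormalization horseshoe is homeomorphic to an explicit Cantor set, and a
sequence of renormalizations converges if and only if its combinatorics does.
The main step is to recover a parabolic tower from the single germ at its
bottom. For essentially bounded combinatorics the classification holds in every
even degree. For arbitrary combinatorics it fails in every even degree
$d\ge4$, where the closure of the horseshoe contains a non-degenerate continuum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we describe every limit of renormalization of a real infinitely
renormalizable quadratic-like map, and we decide exactly when two such limits
coincide. Hinkle \cite{Hi} proved that for essentially bounded combinatorics a
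limit is determined by a sequence of symbols from a compact alphabet, whose
added symbols record perturbations of parabolic maps. Lyubich \cite{L2} then
constructed the renormalization horseshoe for all real combinatorics, and Avila
and Lyubich \cite{AL} did so in every even degree. The horseshoe attracts all
real infinitely renormalizable maps. However, it is not closed, and these
theorems do not identify its closure. We remove the bound from Hinkle's theorem
and prove the converse of the resulting statement.

We now state the results; the terminology is recalled in \S\ref{sec:back}. Fix
an even degree $d$ and let $P_c(z)=z^d+c$. Let $\cI$ be the set of real
infinitely renormalizable parameters. Let $\Omega$ be the set of {\it shuffles},
the combinatorial types of one real renormalization. For a finite word
$\omega=(\sigma_1,\dots,\sigma_n)$ of shuffles, let $\omega*\gamma$ be the real
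parameter whose successive renormalizations have types
$\sigma_n,\dots,\sigma_1$ and whose $n$-th renormalization has inner class
$\gamma$. Put
$$
F_{\omega,\gamma}=\cR^nP_{\omega*\gamma}.
$$
Thus $\omega$ is the {\it past} of this germ, most recent entry first. The
horseshoe $\cA$ consists of the limits $\lim_nF_{\omega|n,\gamma}$ with
$\omega\in\Omega^\N$ and $\gamma\in\cI$.

A shuffle is determined by the word of signs of its critical orbit. A sequence
of shuffles {\it follows a pattern} if these words come from one fixed finite
expression by letting the exponents of its powers tend to infinity. The only
powers allowed are those that begin the critical itinerary and are almost
maximal there (Definition \ref{pattern}). Constant sequences follow a pattern,
and so do the essentially period tripling shuffles of \cite{Hi}, whose words are
$(-+-)^l\,-$.

\begin{prop}\label{cpt}
There is a unique metrizable compactification $\Ohat$ of the discrete set
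$\Omega$ in which a sequence of shuffles converges if and only if it follows a
pattern or its essential periods tend to infinity. It is countable.
\end{prop}

Write $\infty$ for the limit of the sequences of the second kind and put
$\Opar=\Ohat\setminus\{\infty\}$. As in \cite{Hi}, the points of
$\Opar\setminus\Omega$ are called {\it ends}. Let $\Sigma$ be the set of finite
(possibly empty) or infinite words in $\Opar$. We declare that
$\omega_k\to\omega$ if
\begin{itemize}
\item each entry of $\omega$ is the limit of the corresponding entries of
$\omega_k$, and
\item when $\omega$ has finite length $n$, the $(n+1)$-st entry of $\omega_k$
tends to $\infty$, an absent entry being read as $\infty$.
\end{itemize}
The space $\Sigma$ is compact, metrizable and totally disconnected.

\begin{thm}\label{main}
Let $d=2$. The map $(\omega,\gamma)\mapsto F_{\omega,\gamma}$ extends to a
homeomorphism
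$$
h:\Sigma\times\Ibar\to\Abar .
$$
In particular $\Abar$ is a Cantor set. Let $f$ be a quadratic-like germ with
inner class in $\cI$, and let $\sigma^n$ and $\gamma_n$ be the shuffle and the
inner class of $\cR^nf$. For $n_i\to\infty$, the sequence $\cR^{n_i}f$ converges
if and only if the words $(\sigma^{n_i-1},\dots,\sigma^0)$ converge in $\Sigma$
and the $\gamma_{n_i}$ converge. If their limits are $\omega$ and $\gamma$, then
$\cR^{n_i}f\to h(\omega,\gamma)$.
\end{thm}

This gives all the analogues of the Feigenbaum fixed point.

\begin{cor}\label{fixed}
In the setting of Theorem \ref{main}, the whole sequence $\cR^nf$ converges if
and only if either $\sigma^n\to\tau\in\Opar$, or $\sigma^n\to\infty$ and
$\gamma_n\to\gamma$. In the first case the limit depends only on $\tau$, and
different $\tau$ give different limits. In the second case it is $P_\gamma$.
\end{cor}

Away from the symbol $\infty$ the degree plays no role.

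\begin{thm}\label{alldeg}
Let $d$ be even. If finite words $\omega_k$ of shuffles converge entrywise to
$\omega\in(\Opar)^\N$ and $\gamma_k\in\cI$ converge to $\gamma$, then
$F_{\omega_k,\gamma_k}$ converges to a germ $h(\omega,\gamma)$. The map
$h:(\Opar)^\N\times\Ibar\to\Abar$ is continuous and injective. The convergence
criterion of Theorem \ref{main} holds for every real germ of degree $d$ with
essentially bounded combinatorics.
\end{thm}

One would like to drop the bound in every degree. This is impossible, with our
model or with any other totally disconnected one.

\begin{thm}\label{continuum}
Let $d\ge4$ be even. For every $\gamma\in\cI$ the polynomial $P_\gamma$ belongs
to a non-degenerate continuum in $\Abar$.
\end{thm}

We do not classify the points of these continua, and we do not treat non-real
combinatorics.

Let us say what is taken from earlier work. For $d=2$ and essentially bounded
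combinatorics, the existence of a continuous $h$ is the main theorem of
\cite{Hi} in other coordinates: inserting a neglectable level there raises one
of our exponents by one. That a large essential period makes the
renormalization almost a polynomial is a theorem of Lyubich \cite{L1}. We use
it, and the contraction theorem of \cite{L2,AL}, as they stand. On the horseshoe
itself $h$ is known to be injective \cite{L2,AL}. What is new is injectivity on
the closure, the resulting description of $\Abar$, the classification of
parabolic limits for $d>2$, and Theorem \ref{continuum}.

The proofs run as follows. Along a pattern the iterates of the maps converge to
a parabolic tower in the sense of Epstein \cite{E} and Hinkle; see also
\cite{L3}. The tower is specified by a base map and finitely many real phases.
We show that the pattern determines the phases by using monotonicity of the
kneading sequence and analytic continuation in the phase. This replaces the line
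field arguments of \cite{McM2,Hi}.

The converse has two steps. Avila and Lyubich \cite{AL} showed that a
non-polynomial limit of renormalizations with unbounded periods has a bounded
real domain of analyticity. We show that the critical values of the limit on
this domain form the critical orbit of the base map, and we recover that map
from them. We then read the phases from the branch points of the inverse of the
germ on the half-plane.

Theorem \ref{continuum} rests on the known contrast between the geometry of
Fibonacci maps in degree two and in higher degree \cite{LM,BKNS}. In higher
degree a very large modulus is forgotten only gradually along a Fibonacci nest,
so an essentially continuous parameter survives to the bottom of the nest.

There are parallel theories with parabolic symbols, due to Yampolsky \cite{Y} for
critical circle maps and to Dudko, Lim and Lyubich \cite{DLL} for neutral
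quadratic polynomials. In those settings every degeneration of the combinatorics
is parabolic, so nothing plays the role of the collapse to polynomials that
occurs here.

\subsection{Notation}
\begin{itemize}
\item $c_\circ=-2^{1/(d-1)}$ is the parameter for which $P_c^2(0)$ is the
positive fixed point.
\item For a real map $f$ we write $x_i=f^i(0)$. Its fixed points are
$\alpha<0<\beta$, and $Sf$ is its Schwarzian derivative.
\item $|u|$ is the length of a word $u$. A word is {\it primitive} if it is not a
power of a shorter word.
\item Maps converge {\it near} a compact set if they converge uniformly on a
complex neighborhood of it.
\item In a sequence of maps $f_k$, the index $k$ is often omitted from periods,
exponents, words and the points $x_i$.
\end{itemize}

\section{Background}\label{sec:back}

\subsection{Polynomial-like maps}
Polynomial-like germs have degree $d$, a single critical point and a connected
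Julia set. They are normalized by $f(z)=c+z^d+O(z^{d+1})$. We use the following
facts from \cite{DH,McM1,AL}. The germs of modulus at least $\mu>0$ form a
compact set, on which the uniform distance on a small disk about $0$ is a
metric, denoted by $\dist$. The inner class is continuous. A germ of large
modulus is conjugate to its straightening by a quasiconformal homeomorphism of
$\C$ with dilatation close to $1$.

We shall use twice the following consequence of compactness.
\begin{itemize}
\item[(Q)] Let $F_k,\tl F_k$ be real germs in a compact set. Suppose they are
conjugate on their maximal invariant intervals by real-symmetric quasiconformal
homeomorphisms of $\C$ whose dilatations tend to $1$. Then
$\dist(F_k,\tl F_k)\to0$.
\end{itemize}
Indeed, every limit of the conjugacies is linear, and it is the identity by the
normalization.

The next lemma is a special case of the analyticity of hybrid classes. We recall
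the argument of Douady and Hubbard, which works in every degree.

\begin{lem}\label{hybrid}
Let $F_b$ be a holomorphic family of unicritical polynomial-like maps, defined
near $b^*\in\R$ and real for real $b$. If $F_b$ has the same inner class as
$F_{b^*}$ for all $b$ in a real interval ending at $b^*$, then this holds for
all real $b$ near $b^*$.
\end{lem}
\begin{proof}
Take representatives $F_b:U_b\to V$ with $V$ fixed, smooth and real-symmetric. A
cut-off function near $\partial U_{b^*}$ gives diffeomorphisms
$\theta_b:\C\setminus U_{b^*}\to\C\setminus U_b$ that are the identity off $V$
and equivariant on the boundary. They are holomorphic in $b$ and real-symmetric
for real $b$. Spread the Beltrami coefficient of $\theta_b$ by $F_{b^*}$ and
extend it by zero. Let $H_b$ be the solution fixing $0$ and tangent to the
identity at infinity. Then $H_bF_{b^*}H_b^{-1}$ is a holomorphic family in the
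hybrid class of $F_{b^*}$.

For $b$ in the given interval, the lifts of $\theta_b$ and a real hybrid
conjugacy fit together to a quasiconformal conjugacy \cite[Ch.~I]{DH}. It has the
same Beltrami coefficient and normalization as $H_b$. So
$H_bF_{b^*}H_b^{-1}=F_b$ on that interval, and hence for all $b$ near $b^*$.
\end{proof}

\subsection{Renormalization}
The {\it itinerary} of a real point is the sequence of signs of its orbit.
Itineraries are ordered as the points are. The {\it kneading sequence} is the
itinerary of $x_1$. If $f$ is renormalizable of type $\omega$, with total period
$p$, let $w(\omega)$ be the first $p-1$ letters of its kneading sequence and let
$\eps$ be their product. If the renormalization has kneading sequence
$e_1e_2\dots$, then that of $f$ is
\begin{equation}\label{star}
w(\omega)\,(\eps e_1)\,w(\omega)\,(\eps e_2)\cdots .
\end{equation}
The essential period $p_e$ of a shuffle is defined in \S\ref{sec:ess}. We use the
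following theorems.
\begin{itemize}
\item[(B1)] The kneading sequence of $P_c$ is non-decreasing in $c$, and
$\gamma\mapsto\omega*\gamma$ is an increasing homeomorphism of $[c_\circ,-1]$
onto an interval. Hyperbolic parameters are dense, and a parameter in $\cI$ is
determined by its kneading sequence \cite{MT,L1,GS,KSS}. In particular
$\Ibar\subset[c_\circ,-1)$ is a Cantor set.
\item[(B2)] There is $\mu>0$ such that $\mymod F_{\omega,\gamma}\ge\mu$ for all
finite $\omega$ and all $\gamma\in[c_\circ,-1]$ \cite{S,LS,LY}.
\item[(B3)] If $f$ and $\tl f$ have the same inner class in $\cI$, then
$\dist(\cR^nf,\cR^n\tl f)\le C\theta^n$. Here $\theta<1$, and the constants
depend only on $d$ and a lower bound for the two moduli \cite{L2,AL}.
\item[(B4)] If $d=2$, then $\mymod F_{\omega,\gamma}\to\infty$ as
$p_e(\sigma_1)\to\infty$, uniformly in the other entries of $\omega$ and in
$\gamma\in\cI$ \cite{L1,LY}.
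\item[(B5)] $\cR$ is injective on real polynomial-like germs
\cite[p.~440]{MS}; see also \cite{AL}.
\end{itemize}

Let $\cE$ be the closure of the set of germs in (B2), including the polynomials.
It is compact. Every $f\in\cE$ belongs to the Epstein class: $f=g(z^d)$, where
$g^{-1}$ extends univalently to the union of $\C\setminus\R$ and a neighborhood
of $[-\beta,\beta]$. Hence $Sg\le0$ and $Sf<0$. The two real inverse branches
$\phi_\pm=\pm(g^{-1})^{1/d}$ extend to univalent maps of $\C\setminus\R$ into
itself.

For a word $u=e_1\dots e_m$, the {\it cylinder} of $u$ is the open interval of
points of $(-\beta,\beta)$ whose itinerary begins with $u$. The map
$\phi_u=\phi_{e_1}\circ\dots\circ\phi_{e_m}$ is univalent on $\C\setminus\R$.
If the cylinder is non-empty, $\phi_u$ continues univalently across its image
under $f^m$ and inverts $f^m$ there.

\subsection{Parabolic periodic points}
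Let $G$ be real and holomorphic near $\xi\in\R$, with $G(\xi)=\xi$, $G'(\xi)=1$
and $G''(\xi)>0$. Let $\Phi$ be a real attracting Fatou coordinate, defined to
the left of $\xi$. Let $\Psi$ be the inverse of a real repelling one. Thus
$\Phi\circ G=\Phi+1$ and $\Psi(\zeta+1)=G(\Psi(\zeta))$. The following is the
real case of parabolic implosion; see \cite{Sh} or \cite[\S2]{Hi}.

\begin{lem}\label{lavaurs}
Let $G_k\to G$ near $\xi$, with $G_k$ real and $G_k(x)>x$ for real $x$. There is
an interval $N\ni\xi$ with the following property. Suppose that $y<\xi<y'$ lie
in $N$, that $y_k\to y$, and that the orbit of $y_k$ runs inside $N$ to a point
$G_k^{n_k}(y_k)\to y'$. Put $a=\Psi^{-1}(y')-\Phi(y)$. Then for every compact
$Q\subset N$ to the left of $\xi$ and all large $m$,
$$
G_k^{n_k-m}\to\Psi(\Phi+a-m)\quad\text{near }Q.
$$
\end{lem}

\section{Combinatorics}

\subsection{Patterns}

\begin{defn}\label{pattern}
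A {\it pattern} of height $n\ge0$ is a list $(V_1,\dots,V_n;W)$ of finite
strings. The string $V_j$ is written in the symbols $+,-,X_1,\dots,X_{j-1}$, and
$W$ in $+,-,X_1,\dots,X_n$. We require that $X_j$ occur in $V_{j+1}$ for $j<n$
and that $X_n$ occur in $W$. Given exponents $l=(l_1,\dots,l_n)$, the
substitutions $X_j=V_j^{l_j}$ turn any such string $U$ into a word $U(l)$. Put
$v_j=V_j(l)$ and $q_j=|v_j|$.

A sequence $f_k\in\cE$ is {\it adapted} to $V_1,\dots,V_j$ if there are a
constant $K$ and exponents $l_i=l_i(k)\to\infty$ with the following property.
For $i\le j$ and large $k$, the word $v_i$ is primitive, and the kneading
sequence of $f_k$ begins with $v_i^{l_i}$ but not with $v_i^{l_i+K}$.

A sequence $\omega_k$ of shuffles, or of finite words of shuffles, {\it follows}
the pattern if the polynomials $P_{\omega_k*c_\circ}$ are adapted to
$V_1,\dots,V_n$ and $w(\omega_k)=W(l)$ for large $k$.
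\end{defn}

The condition on $v_i$ involves at most the first $2q_il_i$ letters of the
kneading sequence. It is therefore decided by the prefix $v_{i+1}^2$, and also
by the first $2p-1$ letters. By \eqref{star}, if $\omega_k$ follows the pattern,
then any maps of types $\omega_k$ whose renormalizations have negative inner
class are adapted to $V_1,\dots,V_n$.

An {\it expression} is a finite string of letters and of {\it blocks}
$X_i^{[m]}$. Here $m\ge0$ is fixed and $X_i^{[m]}$ stands for $v_i^{l_i-m}$.

\begin{lem}\label{word}
Suppose the kneading sequence $\nu$ of $f\in\cE$ begins with $v^3$ but is not
$v^\infty$. Let $q=|v|$, let $G=f^q$, and let $D$ be the cylinder of $v$.
\begin{enumerate}
\item[(a)] $G$ is increasing on $D$, and $G(x)>x$ for $x\ge x_1$ in $D$. If $\nu$
does not begin with $v^m$, it exceeds every sequence that does.
\item[(b)] $f$ has no attracting cycle of period dividing $q$.
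\item[(c)] $v$ is primitive if and only if $|x_q|<|x_i|$ for $0<i<q$. In that
case both endpoints of $D$ are critical points of $G$, and the left one is mapped
to $x_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Note that $G\ge x_1$. If $G$ were decreasing on $D$, the interval
$[x_1,G(x_1)]\subset D$ would be invariant. If $G(x)\le x$ for some $x\ge x_1$ in
$D$, then $[x_1,x]$ would be invariant. Either case gives $\nu=v^\infty$, and so
would an attracting cycle of period dividing $q$. Thus the $G$-orbit of $x_1$
increases and leaves $D$ on the right. This proves (a) and (b).

If $x_{i+1}\le x_{q+1}$ for some $0<i<q$, then the itinerary of $x_{i+1}$ begins
with $v^2$. So $v$ equals a non-trivial rotation of itself and is not primitive.
Conversely, if $v$ is a power of a shorter word $u$, then (a) applied to $u$
gives $x_{|u|+1}<x_{q+1}$.

By (a), $v$ has a positive even number of minus signs. So the endpoints of $D$
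are precritical, rather than $\pm\beta$. The left one is mapped to some
$x_i<x_{q+1}$ with $1\le i\le q$, and primitivity forces $i=1$.
\end{proof}

\begin{lem}\label{compose}
Let $\omega_k$ be words of a fixed length. If each entry of $\omega_k$ follows a
pattern, then so does $\omega_k$.
\end{lem}
\begin{proof}
By induction, write $\omega_k=(\omega_k',\sigma_k)$, where $\sigma_k$ follows
$(V_1,\dots,V_n;W)$ and $\omega_k'$ follows $(V_1',\dots,V'_{n'};W')$. By Lemma
\ref{word}(a), the sign $\eps$ of $w(\sigma_k)$ does not depend on $k$. Let $\pi$
be the substitution $e\mapsto W(\eps e)$ on letters and $X_j'\mapsto X_{n+j}$ on
blocks. By \eqref{star}, $\omega_k$ follows
$$
(V_1,\dots,V_n,\pi V_1',\dots,\pi V'_{n'};\ \pi(W')W).
$$
The new words are primitive by Lemma \ref{word}(c), because a closest return of
$0$ for the renormalization is a closest return for the map.
\end{proof}

\subsection{Essentially bounded combinatorics}\label{sec:ess}
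We recall the essential period from \cite{L1,LY,Hi}. It is $2$ for period
doubling. Otherwise let $f$ be renormalizable with shuffle $\sigma$ of period
$p>2$, and let $J_t$ be the images of the restrictive interval $J\ni0$.

The {\it principal nest} starts with $I^0=(\alpha,-\alpha)$, and $I^{m+1}$ is the
component containing $0$ of the domain of the first return map to $I^m$. Points
of $I^m\setminus I^{m+1}$ have {\it level} $m$. The return time of $0$ to $I^m$
takes values $r_0<\dots<r_\kappa=p$. Let $m_i$ be the first $m$ for which it
equals $r_i$. For $i<\kappa$, the levels $m_i\le m<m_{i+1}$ form the $i$-th {\it
cascade}. The map $f^{r_i}$ sends $0$ to level $m_{i+1}-1$ and sends each level
$m>m_i$ of the cascade to level $m-1$. We say that the orbit {\it climbs} the
cascade.

The cascade is {\it saddle-node} if $0\notin f^{r_i}(I^{m_i+1})$. Let
$\delta_i\ge0$ be the least number with the following property: whenever some
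$J_t$ of level $m_i$ first returns to $I^{m_i}$ at level $m$, we have
$\min(m-m_i,m_{i+1}-m)\le\delta_i$. In a saddle-node cascade the levels
$m_i+\delta_i<m<m_{i+1}-\delta_i$ are {\it neglectable}. Discard $J_t$ if, for
some $i$, its first landing in $I^{m_i}$ is at a neglectable level. The number of
intervals that remain is $p_e(\sigma)$. A map has {\it essentially bounded
combinatorics} if the essential periods of its shuffles are bounded.

Call a sequence of shuffles {\it standard} if it follows a pattern of positive
height and the following holds for all maps $f$ with these shuffles:
\begin{equation}\label{std}
\text{for each $j$, the cylinder of $v_j$ contains a point $\zeta>x_1$ with }
f^{3q_j}(\zeta)=\alpha .
\end{equation}

\begin{prop}\label{structure}
A sequence of distinct shuffles with bounded essential periods has a standard
subsequence.
\end{prop}
\begin{proof}
Let $l_i$ be the number of neglectable levels of the $i$-th cascade. If the
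cascade is saddle-node, let $v_i$ be the first $r_i$ letters of the kneading
sequence. By the choice of $\delta_i$, the orbit of $J$ reaches the neglectable
levels only by climbing, and it then climbs through all of them. Call the
$r_il_i$ consecutive times that end with the last of these visits a {\it
passage}. Its itinerary is $v_i^{l_i}$, and the discarded intervals are those in
passages.

A passage of the $i$-th cascade never visits $I^{m_{i+1}}$, so two passages are
nested or disjoint. After a maximal passage, the next visit to $I^{m_i}$ is not
discarded. Hence there are at most $p_e$ maximal passages.

Consider the time between two consecutive visits to $I^{m_i}$. Call it a {\it
free step of order $i$} if the first visit is in $I^{m_i+1}$ and the step lies in
no passage of a cascade $i'\ge i$. The whole period is a free step of order
$\kappa$. A free step of order $i+1$ begins with a complete climb of the $i$-th
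cascade. The visits to non-neglectable levels in this climb are not discarded,
and the last step of the climb is free of order $i$.

By downward induction, all the cascades together have at most $p_e$
non-neglectable levels. Moreover $w(\sigma)$ and each $v_i$ are strings of at
most $p_e$ letters and $p_e$ powers $v_{i'}^{l_{i'}}$ from earlier cascades, and
every earlier cascade with neglectable levels contributes one.

Pass to a subsequence along which these strings are constant and each $l_i$ is
constant or tends to infinity. Write out the powers with constant exponent. This
gives a pattern, of positive height since the shuffles are distinct. The kneading
sequence begins with $v_i^{l_i}$, and $v_i$ is primitive by Lemma \ref{word}(c).

It remains to check \eqref{std} and to bound the power of $v_i$ that begins the
kneading sequence. Let $L_i=m_{i+1}-m_i$. After climbing the $i$-th cascade the
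critical orbit is in $I^{m_i}$, and it needs at least $r_{i-1}$ more steps to
return. So $r_{i+1}\ge L_ir_i+r_{i-1}$, with $r_{-1}=0$. Summing gives
$\sum_{i'<i}L_{i'}r_{i'}<2r_i$. Hence the endpoints of $I^{m_i+1}$ land on
$\alpha$ within $3r_i$ steps. Their common image $\zeta$ satisfies \eqref{std}.

Put $G=f^{r_i}$, so that $G^{L_i}(x_1)\ge\zeta$. Suppose the kneading sequence
began with $v_i^{L_i+4}$. Then $x_1\le G^s(\zeta)\le G^{L_i+s}(x_1)$ for
$s\le3$, so $\alpha=G^3(\zeta)$ would lie in the cylinder of $v_i$. This is
impossible, because $v_i$ begins with $-+$. Since $L_i-l_i$ is bounded, the
proof is complete.
\end{proof}

\section{Limiting Towers}

\subsection{Limits of iterates}
Let $f_k\to f$ in $\cE$ be adapted to $V_1,\dots,V_j$. For an expression $U$, let
$D_k(U)$ be the cylinder of $U(l)$ for $f_k$. Pass to a subsequence along which,
for every $U$, these cylinders are empty or converge to a closed interval $D(U)$,
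possibly a point.

\begin{lem}\label{limit}
Along a further subsequence the following hold.
\begin{enumerate}
\item[(a)] If $D(U)\ne\emptyset$, the iterates $f_k^{|U(l)|}$ converge near
$D(U)$ to a non-constant map $f^U$. It has no critical point in the interior of
$D(U)$, and every endpoint other than $\pm\beta$ is critical.
\item[(b)] For $i\le j$, the map $G_i=f^{V_i}$ has exactly one fixed point
$\xi_i\ge x_1$ in $D(V_i)$. The points $x_1<\xi_i$ are interior,
$G_i'(\xi_i)=1$ and $G_i''(\xi_i)>0$.
\item[(c)] Choose Fatou coordinates for $G_i$ with $\Phi_i(x_1)=0$. There is a
{\rm phase} $a_i\in\R$ such that, for every compact $Q\subset[x_1,\xi_i)$ and all
large $m$,
$$
f_k^{q_i(l_i-m)}\to\Psi_i(\Phi_i+a_i-m)\quad\text{near }Q .
$$
\end{enumerate}
\end{lem}
\begin{proof}
The convergence in (a) holds for letters and is preserved under concatenation.
The statement on critical points follows from it, since the inverse branches are
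univalent on slit planes. By induction, suppose (a) holds for expressions in
$X_1,\dots,X_{j-1}$. Drop the index $j$ and write $G_k=f_k^q$, so that
$G_k\to G$ near $D(V)$.

By Lemma \ref{word}(b), $G$ has no attracting fixed point in $D(V)$. The
endpoints are critical, so they are not fixed. The left endpoint is mapped to
$x_1$, so it differs from $x_1$, and $G(x_1)>x_1$. Since $l\to\infty$, the orbit
of $x_1$ stays in $D(V)$. It increases to an interior fixed point $\xi$.

By Lemma \ref{word}(a), $G(x)\ge x$ for $x\ge x_1$ in $D(V)$. So $\xi$ is a local
minimum of $G(x)-x$. We have $SG\le Sf<0$, so $G'$ has no positive local minimum.
Therefore
\begin{equation}\label{onemin}
G(x)-x\text{ has at most one local minimum inside }D(V),\text{ and it is
non-degenerate.}
\end{equation}
This proves (b).

The $G_k$-orbit of $x_1$ leaves $D_k(V)$ after a number of steps between $l$ and
$l+K$. By (b), only boundedly many of these steps lie outside the interval $N$ of
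Lemma \ref{lavaurs}. So for large fixed $m$, the point $G_k^{l-m}(x_1)$ lies in
$N$, to the right of $\xi$ and away from $\xi$. Lemma \ref{lavaurs} gives (c).

Finally, a point of $D_k(V)$ to the right of $G_k^K(x_1)$ leaves $D_k(V)$ in
fewer than $l$ steps. Hence
\begin{equation}\label{left}
D_k(X)\text{ lies to the left of }G_k^K(x_1).
\end{equation}
So $G(D(X))$ is a compact subset of $[x_1,\xi)$. Write
$G_k^l=G_k^{m-1}\circ G_k^{l-m}\circ G_k$. The middle factor converges by (c). The
other factors are applied in $D_k(V)$, where they converge by induction. The same
argument applies to $X^{[m]}$.
\end{proof}

We call the collection of maps $f^U$ the {\it limiting tower}, with {\it base
map} $f$. The coordinate $\Psi_i$ is chosen once for each germ $G_i$.

\begin{lem}\label{depend}
\begin{enumerate}
\item[(a)] The interior of $D(U)$, and $f^U$ on it, depend only on
$f,a_1,\dots,a_j$. An interior point stays interior under a small change of $a_j$.
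\item[(b)] The inverse branches of $U(l)$ converge on $\C\setminus\R$ to a
univalent map $\phi_U$. It is a composition of the maps $\phi_\pm$ and
\begin{equation}\label{invlav}
\phi_{X_i^{[m]}}=\Phi_i^{-1}(\Psi_i^{-1}-a_i+m).
\end{equation}
\item[(c)] $\phi_U$ depends holomorphically on $a_j$, both on $\C\setminus\R$ and
near the interior points of $f^U(D(U))$.
\end{enumerate}
\end{lem}
\begin{proof}
Near an interior point of $D(U)$, the proof of Lemma \ref{limit} writes $f^U$ as a
finite composition. Each factor is either $f$ near a non-zero point, or a map
$\Psi_i(\Phi_i+a_i-m)$ near a point of $[x_1,\xi_i)$. The itinerary of each
factor is an open condition. The same composition is thus the limit for any
adapted sequence with the same data, and it is holomorphic in $a_j$. This proves
(a) and the real part of (c).

The map $\psi=\phi_{V_i}$ preserves the upper half-plane. Its orbits there
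converge to $\xi_i$, by the Denjoy--Wolff theorem, and so they enter the
repelling petal of $G_i$. The equations $\Psi_i^{-1}\circ\psi=\Psi_i^{-1}-1$ and
$\Phi_i^{-1}(\zeta-1)=\psi(\Phi_i^{-1}(\zeta))$ therefore extend $\Psi_i^{-1}$
and $\Phi_i^{-1}$ to self-maps of each half-plane. Now \eqref{invlav} follows from
Lemma \ref{limit}(c) by Montel's and Vitali's theorems. The rest follows by
composition.
\end{proof}

Suppose in addition that $f_k$ is renormalizable of type $\omega_k$, that
$\omega_k$ follows $(V_1,\dots,V_n;W)$, and that the renormalizations have inner
classes in $[c_\circ,-1]$. The renormalization is
$\lambda_k^{-1}f_k^p(\lambda_kz)$, where
$\lambda_k^{d-1}=1/(f_k^{p-1})'(x_1)$. By Lemma \ref{limit}(a), $\lambda_k$ is
bounded away from $0$. It is bounded above, because the invariant intervals of
germs in $\cE$ have definite size. Hence the renormalizations converge to
\begin{equation}\label{germ}
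\lambda^{-1}f^W(f(\lambda z)),\qquad\lambda\ne0,
\end{equation}
and $f^W$ is not critical at $x_1$. Since $Sf^W\le Sf<0$, the germ \eqref{germ}
is not one of the polynomials $P_\gamma$.

\subsection{Rigidity}

\begin{prop}\label{rigid}
\begin{enumerate}
\item[(a)] For sequences of polynomials adapted to $V_1,\dots,V_j$, the base map
and the phases $a_1,\dots,a_{j-1}$ depend only on $V_1,\dots,V_j$.
\item[(b)] If $\omega_k$ follows a pattern and
$\gamma_k\to\gamma\in[c_\circ,-1)$, then $F_{\omega_k,\gamma_k}$ converges. The
limit depends only on the pattern and on $\gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
For height $0$, (b) is clear. For height $n>0$, by \eqref{germ} it suffices to
prove (a) and to show that $a_n$ depends only on the pattern and $\gamma$.

Let $j=1$, and let $c_k\to c$ and $\tl c_k\to\tl c$ be adapted. The kneading
sequence of $\tl c$ is $v_1^\infty$, and that of $c_k$ is larger. So
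$c\ge\tl c$ by (B1), and $c=\tl c$ by symmetry.

Assume (a) for $j$. We treat two cases together. In case A we prove (a) for
$j+1$, and we call a sequence of parameters {\it good} if it is adapted to
$V_1,\dots,V_{j+1}$. In case B we have $j=n$ and we prove (b). There a sequence
is {\it good} if it has the form $\omega_k*\gamma_k$ with $\omega_k$ following
the pattern and $\gamma_k\to\gamma$.

Suppose that two good sequences $c_k$ and $\tl c_k$ have $j$-th phases
$a<\tl a$. From now on we use the exponents $l_1,\dots,l_j$ of $c_k$.

\smallskip
{\it Step 1: every phase $b>a$ is realized by parameters $c_k(b)>c_k$.} Drop the
index $j$ and fix a large $m$. By (B1), the parameters whose kneading sequence
begins with $v^{l-m}$ form an interval. Let $c_k'$ be its right endpoint. By
Lemma \ref{word}(a), no kneading sequence over $[c_k,c_k')$ begins with
$v^{l+K}$. So every sequence of parameters in these intervals is adapted to
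$V_1,\dots,V_j$, with $l$ lowered by $m$. By induction it has the same base map,
the same earlier phases and the same map $G$. We continue to measure its last
phase with the exponent $l$.

Consider the continuous function $\vartheta_k(c)=P_c^{q(l-m-1)}(c)$. At $c_k$ it
tends to $\Psi(a-m-1)$. At $c_k'$ the critical orbit hits $0$ within $q(l-m)$
steps. So for suitable parameters close to $c_k'$, one of the increasing points
$P_c^{qi}(c)$ with $i<l-m$ tends to a critical point of $G$ in $D(V)$. This must
be the right endpoint of $D(V)$, and then $\vartheta_k$ tends to it too.

If $m$ is large, then $\Psi(b-m-1)\in N$. By the intermediate value theorem
$\vartheta_k$ takes this value at some $c_k(b)\in(c_k,c_k')$, and this sequence
has phase $b$. For the same reason every phase in $(a,b)$ is realized between
$c_k$ and $c_k(b)$.

\smallskip
{\it Step 2: the good phases form a non-degenerate compact interval.} Let $Z$ be
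the set of phases of good sequences $c_k'\ge c_k$ with the exponents
$l_1,\dots,l_j$. The phase $b$ of any good sequence satisfies the following
condition $(C_b)$, which by Lemma \ref{depend} depends only on $b$.
\begin{itemize}
\item[A:] The orbit of $x_1$ under $f^{V_{j+1}}$ stays in the interior of
$D(V_{j+1})$.
\item[B:] $x_1$ is interior to $D(W)$, and $F^b=f^W\circ f$ is polynomial-like
with inner class $\gamma$.
\end{itemize}
Conversely, $(C_b)$ implies that $c_k(b)$ is good. In case A, its kneading
sequences begin with $v_{j+1}^M$ for every $M$ and all large $k$. They differ from
$v_{j+1}^\infty$, since $c_k(b)>c_k$. Take the maximal exponent as $l_{j+1}$.

In case B we use $\gamma<-1$. The kneading sequences of $c_k(b)$ and $c_k$ share
their first $2p$ letters, while that of $\omega_k*(-1)$ has a zero in place $2p$.
So $c_k<c_k(b)<\omega_k*(-1)$, and $c_k(b)=\omega_k*\gamma_k'$. Continuity of the
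inner class gives $\gamma_k'\to\gamma$.

Hence $\tl a\in Z$. By (B1), a sequence lying between two good ones with these
exponents is good. So $Z$ is an interval containing $[a,\tl a]$. It is bounded,
because good kneading sequences begin with $v_j^{l_j}$. It is closed by a diagonal
argument. Let $b^*=\max Z$.

\smallskip
{\it Step 3: $(C_b)$ holds for all real $b$ near $b^*$.} In case B, Lemma
\ref{depend}(c) shows that $F^b$ is a holomorphic family of polynomial-like maps
near $b^*$. Apply Lemma \ref{hybrid}.

In case A, write $G^b=f^{V_{j+1}}$. By Lemma \ref{limit}(b), $G^{b^*}$ has a
non-degenerate parabolic point $\xi^*$. The minimum $\Delta(b)$ of $G^b(x)-x$
near $\xi^*$ is real-analytic in $b$ near $b^*$. For $b\in Z$ near $b^*$, this
minimum is attained at the parabolic point of $G^b$, by \eqref{onemin}. So
$\Delta$ vanishes on an interval, and hence identically. Thus for all $b$ near
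$b^*$ the orbit of $x_1$ converges to a fixed point near $\xi^*$, which gives
$(C_b)$.

Steps 2 and 3 give points of $Z$ beyond $b^*$, a contradiction.
\end{proof}

\section{Recovering the Tower from its Germ}

Throughout this section $f_k\to f$ in $\cE$, and $f_k$ is renormalizable of type
$(\rho,\sigma_k)$. Here $\sigma_k$ is a standard sequence with pattern
$(V_1,\dots,V_n;W_0)$, and $\rho$ is a fixed finite word of shuffles, possibly
empty. We assume that the inner classes of the renormalizations converge in
$[c_\circ,-1)$, and that the conclusions of Lemma \ref{limit} hold.

By Lemma \ref{compose}, $(\rho,\sigma_k)$ follows a pattern $(V_1,\dots,V_n;W)$.
Let $p$ be its period and let $F=f^W\circ f=\lim f_k^p$. By \eqref{germ}, the
restrictive intervals of period $p$ converge to a non-degenerate interval $J$.

\begin{prop}\label{recover}
\begin{enumerate}
\item[(a)] $F$ does not continue analytically to the whole real line.
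\item[(b)] Suppose that a second such sequence, marked with tildes, gives the
same normalized germ. Then $f=\tl f$ and $\rho=\tl\rho$. Moreover $\sigma_k$
follows the pattern of $\tl\sigma_k$, with a constant $K$ that depends only on the
second sequence.
\end{enumerate}
\end{prop}

The proof occupies the rest of the section.

\subsection{The real domain of analyticity}
We first extend Lemma \ref{limit}(a) beyond the cylinders.

\begin{lem}\label{beyond}
Let $U$ be an expression and let $m\ge0$. Let $T_k\subset(-\beta,\beta)$ be
intervals that meet $D_k(U)$ and converge to $T$. Suppose that
$\alpha\notin f_k^t(T_k)$ for $0\le t\le|U(l)|-m$. Then $f_k^{|U(l)|}$ converges
near $T$.
\end{lem}
\begin{proof}
Again only blocks need an argument. Let $U$ stand for $v^l$, renaming $l$ and $K$
if necessary, and assume the lemma for $V$. The interval $T_k'=G_k(T_k)$ lies in
$[x_1,\beta]$. By \eqref{left} it contains a point to the left of
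$G_k^{K+1}(x_1)$. Put $M=K+m+3$. We claim that $T_k'\subset[x_1,G_k^M(x_1)]$.

If not, $T_k'$ contains $[G_k^{M-1}(x_1),G_k^M(x_1)]$. The orbit of $x_1$ passes
the point $\zeta$ of \eqref{std} at a step $s<l+K$, and $s\to\infty$. Hence
$\zeta\in G_k^{s-M}(T_k')$ and $\alpha\in G_k^{s-M+4}(T_k)$. But
$q(s-M+4)\le ql-m$, contrary to the hypothesis.

So the intervals $T_k'$ converge to a compact subset of $[x_1,\xi)$. Lemma
\ref{limit}(c) applies to all but boundedly many of the remaining periods. The
induction hypothesis applies to the first period and to the last ones.
\end{proof}

Removing the last $j$ letters from $W$ leaves an expression, since
$X_i^{[m]}=X_i^{[m+1]}V_i$. Put $F_j=\lim f_k^{p-j}$, so that $F_0=F$ and
$F_j=f\circ F_{j+1}$. Expanding the last block of $W$ repeatedly, we may write
$W$ so that its last block is a power of $V_1$. Hence $F_j(0)$ tends to the
parabolic cycle of $f$ as $j\to\infty$.

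\begin{lem}\label{range}
The maximal real interval $T$ about $0$ on which $F$ is analytic is bounded. Every
$F_j$ is analytic on $T$, and $F_j(T)=[x_1,x_2]$.
\end{lem}
\begin{proof}
Let $T_k^m$ be the component containing $0$ of the set where
$f_k^{p-m}\ne\alpha$. Along a subsequence these converge to closed intervals
$T^m\subset[\alpha,-\alpha]$, which increase with $m$. Let $T=\bigcup_mT^m$. By
Lemma \ref{beyond}, every $F_j$ is analytic near every $T^m$. Also
$F_j(T)\subset[x_1,x_2]$, because $[x_1,x_2]$ is invariant and contains $T$.

The image $F_m(T^m)$ contains the interval between $\alpha$ and $F_m(0)$. The
length of this interval is bounded below for large $m$. The map $f$ is a limit of
maps that are not renormalizable with period $2$, and $0$ does not land on
$\alpha$. So $x_2>-\alpha$. It follows that the iterates of a one-sided
neighborhood of $\alpha$ eventually equal $[x_1,x_2]$. Hence
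$F_j(T^m)=f^{m-j}(F_m(T^m))=[x_1,x_2]$ for large $m$.

In particular $F_j$ vanishes somewhere on $T$. So $x_j$ is a critical value of
$F=f^j\circ F_j$ on $T$, for every $j\ge1$. The points $x_j$ are distinct, since
they converge to the parabolic cycle without landing on it. Thus the even
function $F$ has infinitely many critical points on $T$. It cannot be continued
through the endpoints of $T$.
\end{proof}

This proves Proposition \ref{recover}(a). From now on assume the hypothesis of
(b).

\subsection{The base map}

\begin{lem}\label{base}
$f=\tl f$ and $F=\tl F$.
\end{lem}
\begin{proof}
Conjugate the second sequence by a real linear map so that $F=\tl F$. By Lemma
\ref{range}, the intervals spanned by the first two points of the two critical
orbits coincide. In each, the critical value is the endpoint farther from $0$. So
the linear map is increasing, $\tl x_1=x_1$ and $\tl x_2=x_2$.

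We construct increasing analytic diffeomorphisms $\eta_j$ of $[x_1,x_2]$ with
$\tl F_j=\eta_j\circ F_j$ on $T$, starting from $\eta_0=\mathrm{id}$. Both $f$ and
$\tl f$ map $[x_1,-x_1]$ onto $[x_1,x_2]$, with a critical point of order $d$ over
$x_1$. So there is an odd increasing analytic diffeomorphism $\eta$ of
$[x_1,-x_1]$ with
$$
\tl f\circ\eta=\eta_j\circ f .
$$
Then $\tl f\circ\tl F_{j+1}=\tl f\circ\eta\circ F_{j+1}$. Hence
$\tl F_{j+1}=\pm\eta\circ F_{j+1}$, and the sign is constant by analyticity.
Comparing ranges gives $[x_1,x_2]=\pm[x_1,\eta(x_2)]$. Since $x_2<-x_1$, the sign
is $+$ and $\eta(x_2)=x_2$. Put $\eta_{j+1}=\eta$.

We now have $\tl f^j\circ\eta_j=f^j$ and $\eta_j(0)=0$. So $\tl x_j=x_j$ for all
$j$. The analytic maps $f$ and $\tl f$ agree on this infinite subset of
$[x_1,x_2]$, so they are equal. Both were normalized, so the linear map was the
identity.
\end{proof}

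\subsection{The phases}
In $W$, replace each $X_j$ by the string $V_jV_jV_j\cdots\;\cdots V_jV_jV_j$,
which is infinite from both ends toward its {\it middle}, and continue
recursively. The result is a linearly ordered set of letters, the {\it limit
word}. A {\it prefix} is an initial segment that is empty or has a last letter.

Every prefix is given by an expression $U$. It has an inverse branch $\phi_U$ and
a point $y_U=f^U(x_1)$. The point is determined by the branch, since $\phi_U$ is
univalent and continues through $y_U$ with value $x_1$. Distinct prefixes have
distinct branches, because the intervals $f^U(f(J))$ have disjoint interiors.

The first $p-1$ points of the critical orbit of $f_k$ stay away from $0$, from
$-x_1$, and from each point of $(-\beta,x_1)$. So for any expression $U$ with
$|U(l)|<p$, the map $\phi_U$ continues univalently from either half-plane through
all of these points. If $U$ is non-empty, then $\phi_U=\phi_{U'}\circ\phi_\pm$,
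and it follows that
\begin{equation}\label{branch}
\phi_U\text{ has a branch point at }x_1\text{ and takes non-real values on }
(-\beta,x_1).
\end{equation}

\begin{lem}\label{phases}
We have $n=\tl n$. For all $j$ we have $G_j=\tl G_j$ and
$a_j\equiv\tl a_j\pmod1$.
\end{lem}
\begin{proof}
Say that prefixes $U$ and $\tl U$ of the two limit words are {\it matched} if
$\phi_U=\tl\phi_{\tl U}$. By Lemma \ref{base}, $W$ and $\tl W$ are matched. Take
the largest final segments of the two ordered sets of prefixes on which matching
is an order isomorphism. We show that these segments contain all prefixes.

Suppose first that the segments have least elements. By \eqref{branch}, if one of
these is empty then so is the other, and we are done. Otherwise write them as
$Ue$ and $\tl U\tl e$. If $e\ne\tl e$, then $\phi_U(z)=\tl\phi_{\tl U}(-z)$. The
right side is regular at $x_1$, so $U$ is empty. By symmetry $\tl U$ is empty,
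and we get $z=-z$. Thus $e=\tl e$, and $U$ is matched with $\tl U$. This
contradicts maximality.

Suppose now that there are no least elements. Then each segment begins at the
middle of a copy of a block, say $X$ and $\tl X$. Let $A$ and $\tl A$ be the
prefixes that precede these copies. The prefixes just after the middle of $X$ are
the $AX^{[m]}V'$, where $m$ is large and $V'$ is a proper prefix of the limit word
of $V$.

If $V'$ is empty, the corresponding points $y$ tend to $\xi$ as $m\to\infty$. If
not, they are limits of points whose itinerary begins with a non-trivial rotation
of the primitive word $v$. Such points lie to the right of $D_k(V)$. So $\xi$ is
the lower limit of $y_U$ at the middle of $X$, and the $AX^{[m]}$ are exactly the
prefixes whose points are close to $\xi$. The same holds for the second word.
Hence $\xi=\tl\xi$, and $AX^{[m]}$ is matched with $\tl A\tl X^{[m+s]}$ for some
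$s$ and all large $m$. Comparing consecutive values of $m$ gives
$\phi_V=\tl\phi_{\tl V}$. Call this map $\psi$. In particular $G=\tl G$.

By \eqref{invlav},
$$
\phi_{AX^{[m]}}=\phi_A\circ\Phi^{-1}(\Psi^{-1}-a+m).
$$
The map $\Phi^{-1}$ sends $(-1,0]$ onto $(\psi(x_1),x_1]$, and
$\Phi^{-1}(\zeta-1)=\psi(\Phi^{-1}(\zeta))$. Apply \eqref{branch} to $\psi$. It
shows that on $(-\infty,-1)$ the boundary values of $\Phi^{-1}$ are non-real, and
that $\Phi^{-1}$ continues analytically there except for branch points at the
integers. The map $\phi_A$ is univalent at non-real points. So the real singular
points of $\phi_{AX^{[m]}}$ just to the right of $\xi$ are exactly the points
$\Psi(a-i)$ for large integers $i$. Therefore $a\equiv\tl a\pmod1$.

We can now cancel the maps \eqref{invlav}. After exchanging the two words if
necessary, we get $\phi_A=\tl\phi_{\tl A}\circ\psi^r$ for some $r\ge0$. The
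matching after the middle gives an order isomorphism $V'\mapsto\tl V'$ with
$\phi_{V'}=\tl\phi_{\tl V'}$. Hence $AV^iV'$ is matched with
$\tl A\tl V^{r+i}\tl V'$ for all $i\ge0$. This extends the segments, again a
contradiction.

So all prefixes are matched. Every block occurs in its limit word, and the
preceding argument applies at its middle. Thus the two towers have the same maps
$G_j$, with the same phases modulo $1$. By \eqref{left} we have
$\xi_1>\xi_2>\cdots$, so these maps come in the same order.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{recover}]
For the first sequence, let $l_j'$ be $l_j$ shifted by the integer that makes its
$j$-th phase equal to $\tl a_j$. We show by induction that $\tl V_j(l')=v_j$.

By Lemma \ref{depend}(a), the word $\tl V_j(l')$ begins the kneading sequence of
$f_k$, and the corresponding iterate converges near $x_1$ to $\tl G_j=G_j$. Two
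iterates with the same limit near $x_1$ send the image of the restrictive
interval to overlapping intervals. So their orders agree modulo $p$. Here both
orders are $o(p)$, so they are equal, and $\tl V_j(l')=v_j$.

The limiting critical orbit avoids $0$ before time $p$. So, again by Lemma
\ref{depend}(a), the kneading sequence of $f_k$ begins with $v_j^{l_j'}$. It does
not begin with $v_j^{l_j'+K}$, provided $K$ is so large that the limiting orbit
has left $D(\tl V_j)$ by then. This $K$ depends only on the second tower.

The same argument gives $|\tl W(l')|+1=rp$ with $F^r=F$. Hence $r=1$ and
$\tl W(l')=W(l)$.

It remains to separate $\rho$ from $\sigma_k$. Suppose $\tl\rho$ is non-empty. The
iterate of $f_k$ of order $|\tl W_0(l')|+1$ converges to a polynomial-like map
with inner class in $(c_\circ,-1)$. So $f_k$ has a restrictive interval of this
period, which is therefore at least the period of $\sigma_k$. Hence the period of
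$\tl\rho$ is at most that of $\rho$. This also holds trivially if $\tl\rho$ is
empty. By symmetry the two periods are equal. Now \eqref{star} gives
$w(\sigma_k)=\tl W_0(l')$ and $\rho=\tl\rho$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{alldeg}}

\begin{proof}[Proof of Proposition \ref{cpt}]
A metrizable compactification is determined by its convergent sequences, so only
existence needs proof. The conditions are combinatorial, so we may take $d=2$. Fix
$\gamma\in\cI$ and put $\iota(\sigma)=F_{\sigma,\gamma}$. This map is injective by
(B5). We show that the closure of its image is the required compactification.

If $p_e(\sigma_k)\to\infty$, then $\iota(\sigma_k)\to P_\gamma$ by (B4). If
$\sigma_k$ follows a pattern, then $\iota(\sigma_k)$ converges by Proposition
\ref{rigid}, and the limit is not $P_\gamma$ by \eqref{germ}.

Conversely, let $\iota(\sigma_k)\to F$. If $F=P_\gamma$, then no subsequence
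follows a pattern, so $p_e(\sigma_k)\to\infty$ by Proposition \ref{structure}.
Otherwise the essential periods are bounded. Every subsequence then has a further
subsequence that is constant or standard. In the first case $F$ is entire, and in
the second it is not, by Proposition \ref{recover}(a). So only one case occurs.

In the first case $\sigma_k$ is eventually constant. In the second, Proposition
\ref{recover}(b) shows that every subsequence has a further subsequence following
one fixed pattern with one fixed $K$. Hence the whole sequence follows that
pattern. This also shows that the points of $\iota(\Omega)$ are isolated. Finally,
there are only countably many patterns.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{alldeg}]
{\it Continuity.} Let $\omega_k\to\omega$, where the $\omega_k$ are finite words
of shuffles, and let $\gamma_k\in\cI$ tend to $\gamma$. It suffices to show that
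$F_{\omega_k,\gamma_k}$ always converges, since then the map extends continuously
from this dense set.

Let $n$ be at most the length of $\omega$. Each of the first $n$ entries of
$\omega_k$ follows a pattern. By Lemma \ref{compose} and Proposition
\ref{rigid}, $F_{\omega_k|n,\gamma_k}$ converges. Also
$F_{\omega_k,\gamma_k}=\cR^nf_k$, where $f_k\in\cE$ has inner class
$(\omega_k|n)*\gamma_k$.

If $\omega$ is infinite, (B3) gives
$\dist(F_{\omega_k,\gamma_k},F_{\omega_k|n,\gamma_k})\le C\theta^n$ for every $n$
and all large $k$. So the sequence is Cauchy. If $d=2$ and $\omega$ has length
$n$, then $\mymod f_k\to\infty$ by (B4). Hence $f_k$ is conjugate to its
straightening with dilatation tending to $1$, and by (Q) the same distance tends
to $0$.

\smallskip
{\it Injectivity.} Suppose $h(\omega,\gamma)=h(\tl\omega,\tl\gamma)=F$. Both
$\gamma$ and $\tl\gamma$ equal the inner class of $F$. For each $n$ up to the
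length of $\omega$, a subsequence of the maps $f_k$ above converges to a germ
$f=h(\omega',\gamma')$, where $\omega'$ is $\omega$ without its first $n$ entries.

If $\omega$ contains no end, then $F=\cR^nf$ for every such $n$. In this case $F$
is analytic on $\R$. This is clear when $\omega$ is finite. When it is infinite,
the rescaled invariant intervals of the maps $f$ exhaust $\R$, since
$|\alpha|/\beta$ is bounded away from $1$ on $\cE$.

If $\omega$ contains an end, let $n$ be the position of the first one. The $n$-th
entries of $\omega_k$ have bounded essential period, so they have a standard
subsequence. Proposition \ref{recover}(a) shows that $F$ is not analytic on $\R$.

Thus either both words contain an end or neither does. Suppose both do. By
Proposition \ref{recover}(b), the entries before the first end agree, and the
maps $f$ agree. The two sequences of shuffles that approximate the first ends
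follow a common pattern, so these ends agree too. We repeat the argument with $f$
in place of $F$.

Suppose neither word contains an end. By \eqref{germ}, a word is empty exactly
when $F=P_\gamma$. If both words are non-empty, (B5) shows that the preceding
germs agree, and hence so do the first entries. Again we repeat. It follows that
$\omega=\tl\omega$.

\smallskip
{\it Conclusion.} We have $\cA=h(\Omega^\N\times\cI)$. The set
$\Omega^\N\times\cI$ is dense in the domain of $h$, so $h$ takes values in
$\Abar$. For $d=2$ the domain is compact, so $h$ is a homeomorphism onto $\Abar$.
The product $\Sigma\times\Ibar$ is a Cantor set.

By (B3), the distance from $\cR^nf$ to
$F_{(\sigma^{n-1},\dots,\sigma^0),\gamma_n}$ tends to $0$. The convergence
criterion follows from continuity, injectivity and compactness. For general $d$
we use that essentially bounded shuffles lie in a compact subset of $\Opar$.
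\end{proof}

\begin{proof}[Proof of Corollary \ref{fixed}]
The words $(\sigma^{n-1},\dots,\sigma^0)$ converge if and only if $\sigma^n$
converges in $\Ohat$. If $\sigma^n\to\infty$, their limit is the empty word. If
$\sigma^n\to\tau\in\Opar$, their limit is $(\tau,\tau,\dots)$, and $\gamma_n$
converges to a point that depends only on $\tau$. This follows from (B1) if
$\tau$ is a shuffle, and from Proposition \ref{rigid}(a) if it is an end.
\end{proof}

\section{Proof of Theorem \ref{continuum}}

Let $d\ge4$ and $\gamma\in\cI$. We construct renormalizations in which one very
large modulus is followed by $N$ Fibonacci levels.

For $c$ near $c_\circ$, let $Y^0$ be the round disk with diameter
$I^0=(\alpha,-\alpha)$. The maps $A_T=\phi_-\circ\phi_+^T$ are univalent near its
closure. Put $Y^1_1=\phi_+(A_1(Y^0))$. By the Schwarz lemma this domain lies in
the round disk based on its real trace, so $Y_1^1\Subset Y^0\setminus\{0\}$.

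As $T\to\infty$, the domain $A_T(Y^0)$ shrinks to $-\beta$. So there is a
parameter interval $E_1$, tending to $c_\circ$, over which the critical value
crosses $A_T(I^0)$. For $c\in E_1$ put $Y^1=P_c^{-1}(A_T(Y^0))$. The returns to
$Y^0$ define a map $B_1:Y^1\cup Y_1^1\to Y^0$, of degree $d$ on $Y^1$ and
univalent on $Y^1_1$. In general we write $G_n$ for the restriction of $B_n$ to
$Y^n$, and $I^n=Y^n\cap\R$. Note that $G_1(\partial I^1)=\alpha$.

Suppose that $B_n:Y^n\cup Y^n_1\to Y^{n-1}$ is defined over an interval $E_n$,
over which $G_n(0)$ crosses $I^{n-1}$. Suppose also that $Y_1^n\cap\R$ and
$G_n(\partial I^n)$ lie on opposite sides of $0$. Let
$Z^n=B_n^{-1}(Y^n)\cap Y^n_1$. Choose $E_{n+1}\subset E_n$ over which $G_n(0)$
crosses $Z^n\cap\R$, and put
$$
Y^{n+1}=G_n^{-1}(Z^n),\qquad G_{n+1}=B_n\circ G_n .
$$
Let $Y_1^{n+1}$ be the real component of $G_n^{-1}(Y^n)$ on the side opposite to
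$G_{n+1}(\partial I^{n+1})$, and put $B_{n+1}=G_n$ on it.

The intervals $I^n$ form the principal nest, and $G_{n+1}=G_{n-1}\circ G_n$ for
$n\ge2$. Over $E_N$ the maps $G_N$ form a full unimodal family. So we can choose
$c\in E_N$ for which $G_N:Y^N\to Y^{N-1}$ has inner class $\gamma$. Let $F_{T,N}$
be its normalized germ. It equals $F_{\sigma,\gamma}$ for some shuffle $\sigma$.

\begin{lem}\label{fib}
\begin{enumerate}
\item[(a)] For fixed $N$, we have $\mymod F_{T,N}\to\infty$ as $T\to\infty$. Hence
$F_{T,N}\to P_\gamma$.
\item[(b)] There is $\eta>0$ such that, for every large $T$ and all $N\ge N(T)$,
the germ $F_{T,N}=g(z^d)$ satisfies $|Sg(0)|\ge\eta$.
\item[(c)] $\sup_{N\ge2}\dist(F_{T,N},F_{T+1,N})\to0$ as $T\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $\mymod(Y^0\setminus Y^1)\to\infty$. By construction,
$\mymod(Y^n\setminus Y^{n+1})\ge d^{-1}\mymod(Y^{n-1}\setminus Y^n)$.

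\smallskip
(b) Write $G_n=g_n(z^d)$ and $\ell_n=|I^n|$. All returns before level $N$ are
non-central. So for $3\le n\le N$, Martens' real bounds \cite{Ma} say that
$I^{n-1}$ is well inside $I^{n-2}$, and $g_n$ extends to a diffeomorphism onto
$I^{n-2}$. By the Koebe principle, $g_n$ has bounded distortion. The image
$G_n(I^n)$ covers at least half of $I^{n-1}$. Hence, with constants depending only
on $d$,
$$
|g_n'|\asymp\ell_{n-1}/\ell_n^d,\qquad
|G_n'|\lesssim\ell_{n-1}/\ell_n\quad\text{on }I^n .
$$
For $4\le n<N$, the identity $g_{n+1}=G_{n-1}\circ g_n$ now gives
$\ell_n/\ell_{n+1}^d\lesssim\ell_{n-2}/\ell_n^d$. With
$\mu_n=\log(\ell_{n-1}/\ell_n)$ this reads
$$
d\,\mu_{n+1}\le\mu_n+\mu_{n-1}+C .
$$
For fixed $T$, the numbers $\mu_3$ and $\mu_4$ are bounded independently of $N$,
because $G_3$ and $G_4$ are iterates of fixed order. Since $d>2$, we get
$\mu_N\le C'$ for $N\ge N(T)$, where $C'$ depends only on $d$.

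Let $y=G_{N-1}(0)$, so that $|y|\le\ell_{N-2}$. All the Schwarzian derivatives
involved are non-positive. Hence
$$
|Sg_N(0)|\ge|SG_{N-2}(y)|\,g_{N-1}'(0)^2
\ge\frac{d^2-1}{2y^2}\,g_{N-1}'(0)^2\gtrsim\ell_{N-1}^{-2d}.
$$
The normalizing factor satisfies
$|\lambda|^{d-1}=1/|g_N'(0)|\asymp\ell_N^d/\ell_{N-1}$. So
$|\lambda|\gtrsim\ell_{N-1}$, and $|Sg(0)|=\lambda^{2d}|Sg_N(0)|\gtrsim1$.

\smallskip
(c) Let $T\to\infty$, with $N\ge2$ varying arbitrarily. Mark the objects for
$(T+1,N)$ with tildes. The branches of $B_1$ and $\tl B_1$ on $Y_1^1$ and
$\tl Y_1^1$ have a common limit. Since $B_1(G_1(0))\in Y^1$, the point $G_1(0)$
tends to the preimage of $0$ under this limit.

Let $\Lambda$ be the multiplier of $\beta$ and put $\eps=\Lambda^{-T/d}$. By
K{\oe}nigs linearization, the maps $\Lambda^T(A_T+\beta)$ converge near
$\overline{Y^0}$ to a univalent map. So $G_1(\eps z)$ and $\tl G_1(\tl\eps z)$
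converge to the same map, near the closure of the limit of the domains
$\eps^{-1}Y^1$.

Define $H(z)=(\tl\alpha/\alpha)z$ outside $Y^0$, and lift $H$ equivariantly to
$\partial Y^1_1$ and $\partial Y^1$. On $\partial Y_1^1$ the lift is $C^1$-close
to the identity. On $\partial Y^1$ it is $C^1$-close, at scale $\eps$, to
multiplication by $\tl\eps/\eps$. Moreover $\log\tl\eps/\log\eps\to1$. Use cut-off
functions near the boundaries and a radial power map on the long annulus around
$Y^1$. This extends $H$ to a real-symmetric map of
$\C\setminus(Y^1\cup Y^1_1)$ whose dilatation tends to $1$.

The maps $B_1$ and $\tl B_1$ have the same real combinatorics. So $H$ extends to a
real-symmetric quasiconformal homeomorphism of $\C$ that agrees with a hybrid
conjugacy on the finite orbit of the filled Julia set of $G_N$. Lifting
repeatedly and passing to the limit gives a quasiconformal conjugacy. This is
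Sullivan's pull-back argument \cite[Ch.~VI]{MS}.

On the escaping set of $B_1$, the dilatation of the conjugacy is bounded by that
of $H$ on $\C\setminus(Y^1\cup Y^1_1)$. By the Koebe and Lebesgue density theorems,
almost every non-escaping orbit tends to the post-critical set (compare
\cite[Theorem 3.9]{McM1}). Such an orbit lands in the filled Julia set of $G_N$,
where the conjugacy is conformal almost everywhere. So the dilatation tends to
$1$, and (c) follows from (B2) and (Q).
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuum}]
We first check that these germs lie in $\Abar$. Let $\sigma_T$ be the shuffle
obtained for $N=1$, and let $\gamma'\in\cI$. Take germs in $\cA$ with inner class
$\gamma'$ and most recent shuffle $\sigma_T$. They are renormalizations of germs
in $\cE$, which are uniformly quasiconformally conjugate to polynomials. So by
Lemma \ref{fib}(a) their moduli tend to infinity, and they converge to
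$P_{\gamma'}$. Thus $P_{\gamma'}\in\Abar$. Taking $\gamma'=\sigma*\gamma$ and
renormalizing once more, we get $F_{\sigma,\gamma}\in\Abar$ for every shuffle
$\sigma$.

Let $\mathcal B\subset\Abar$ be the closed set of germs $g(z^d)$ with
$|Sg(0)|\ge\eta$. It does not contain $P_\gamma$. Given $\delta>0$, use Lemma
\ref{fib}(c) to choose $T_0$ such that $\dist(F_{T,N},F_{T+1,N})<\delta$ for all
$T\ge T_0$ and $N\ge2$. Then fix $N\ge\max(2,N(T_0))$. By Lemma \ref{fib}(a) and
(b), the germs $F_{T,N}$ with $T\ge T_0$ give a $\delta$-chain in $\Abar$ from
$\mathcal B$ to $P_\gamma$. The space $\Abar$ is compact and $\delta$ is
arbitrary. Therefore the connected component of $P_\gamma$ meets $\mathcal B$.
\end{proof}

\end{document}
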